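\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\fG{\mathfrak{G}}
\def\ms{\mathsf{m}}
\def\rad{\mathrm{rad}}
\def\osc{\operatorname{osc}}
\def\tr{\operatorname{tr}}
\def\crs{\operatorname{cr}}

\title{Logarithmic scaling of all height probabilities\\ in the 2D Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the probability of each height in the stationary Abelian sandpile responds to a distant boundary. Let a finite graph agree with a planar periodic lattice within distance $R$ of a vertex, and be arbitrary elsewhere. We prove that, up to an error $O(R^{-5/2+\delta})$, the height probabilities at that vertex are fixed affine functions of finitely many Green function values and of one further quantity. On the square lattice it follows that the corrections to the probabilities of heights $2$ and $3$ are universal linear combinations of those for heights $0$ and $1$, in any geometry and with any boundary condition. This was conjectured by Jeng, Piroux and Ruelle (2006). For lattices with a rotational symmetry we also identify the corrections in finitely connected regions with open boundary. In a simply connected region with conformal radius $r=r(z)$ and mesh $\eps$, height $i$ has probability
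$p(i)+2\eps^2r^{-2}\big[a_i+b_i\big(\log(r/\eps)-|\nabla r|^2/16\big)\big]+O(\eps^{2+c})$.
The case $i=0$, where $b_0=0$, is due to Elvidge and J\'arai (2026).
\end{abstract}

\tableofcontents

\section{Introduction}

The two-dimensional Abelian sandpile \cite{BTW,Dhar} is expected to be described by a logarithmic conformal field theory; see the survey \cite{Ruelle}. The logarithms come from the heights greater than $0$. Height $0$ corresponds to a local event in the uniform spanning tree, and its conformal behaviour is well understood \cite{Durre,KasselWu,AR,EJ}. The other heights depend on long-range connections in the tree. Their one-site probabilities have been computed in the plane \cite{Priezzhev,PPR,KW} and, asymptotically, in half-planes \cite{PiR,JPR,PR17,PR18}. Statements about general geometries have rested on field theory and simulation.

Elvidge and J\'arai \cite{EJ} recently found the leading correction to the height $0$ probability in general regions, on lattices with enough symmetry. They asked whether the other heights can be treated, so as to test a conjecture of \cite{JPR}, and what happens with less symmetry or with other boundary conditions. In this paper we give an expansion for all heights on planar lattices, with no restriction on the boundary, and we deduce the conjecture.

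\subsection{Background and main results}

Let $\Gamma$ be a finite connected multigraph with a sink $s$. A stable configuration assigns a height $\eta(x)\in\{0,\dots,\deg(x)-1\}$ to each $x\neq s$. One step of the sandpile chain adds a particle at a random vertex and then topples until the configuration is stable; a toppling vertex sends a particle along each of its edges, and $s$ absorbs what it receives. The stationary law is uniform on the recurrent configurations \cite{Dhar}. For a marked vertex $o$, we write $p_\Gamma(i)$ for the stationary probability that $\eta(o)=i$.

Jeng, Piroux and Ruelle \cite{JPR} studied a site at distance $m$ from the boundary of a half-plane of $\Z^2$, with open or closed boundary. They found that the probability of height $i$ differs from its full-plane value $p(i)$ by a combination of $m^{-2}$ and $m^{-2}\log m$. They observed that, to this order, the deviations for $i=2,3$ are the same linear combinations of the deviations for $i=0,1$ under both boundary conditions. They conjectured that this holds for every geometry and every boundary condition; see also \cite[Section 1.1]{EJ}.

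We work with the following lattices.

\begin{assumption}\label{a:graph}\ \\
(i) $\cG$ is a connected loopless multigraph with finite degrees. Its vertex set $\cV\subset\C$ is locally finite and contains the origin $o$, and $\cG$ is invariant under two independent translations. Each vertex is the barycentre of its neighbours, counted with multiplicity. The sum of the complex numbers $(e_+-e_-)^2$ over the edges $e$ of one period is zero.\\
(ii) $\cG$ is planar: when edges are drawn as segments, edges with different pairs of endpoints meet only in a common endpoint.
\end{assumption}

The last condition in (i) says that random walk on $\cG$ is isotropic, and can always be arranged by a linear map. Every $3$-connected periodic planar graph has a barycentric drawing \cite{DF}. We call $\cG$ \textbf{symmetric} if it is invariant under rotation about $o$ by $2\pi/q$ for some $q\ge3$. No symmetry about other vertices is needed.

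Let $D_R=\{|z|<R\}$ and $B_R=\cV\cap D_R$. Let $\fG_R$ be the class of finite connected multigraphs with a sink that contain $B_R$ as a set of non-sink vertices, with the same degrees and the same edges among them as in $\cG$. Nothing is assumed about the rest of the graph.

Let $G_\Gamma$ be the Green function of $\Gamma$, that is, the inverse of the Dirichlet Laplacian, extended by zero at $s$. Let $t(\Gamma)$ be the number of spanning trees. Let $\mu_\Gamma$ give mass $1/t(\Gamma)$ to each spanning forest with two components, and write $W$ for the component that does not contain $s$. Fix a half-line $\zeta_*$ from $o$ that contains no other vertex. Let $y_1$ and $y_3$ be the left and right endpoints of the first edge it crosses, and let $y_2=o$. Put
\[ \Lambda_\Gamma=\mu_\Gamma(y_1,y_3\in W,\ y_2\notin W). \]

\begin{theorem}\label{thm:main}
Let $\cG$ satisfy Assumption \ref{a:graph} and let $\delta>0$. The following hold uniformly over large $R$ and $\Gamma\in\fG_R$, with coefficients that depend only on $\cG$ and $i$.\\
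(i) There are constants $\lambda(i)$, $\beta_i$ and a finitely supported array $\lambda(i;x,y)$ such that
\[ p_\Gamma(i)=\lambda(i)+\sum_{x,y}\lambda(i;x,y)\,G_\Gamma(x,y)+\beta_i\Lambda_\Gamma+O(R^{-5/2+\delta}). \]
Moreover, $p_\Gamma(i)$ converges to a limit $p(i)$ as $R\to\infty$.\\
(ii) If $\cG$ is symmetric, there are numbers $\phi_\Gamma=O(R^{-2})$ and $\psi_\Gamma=O(R^{-2+\delta})$, independent of $i$, such that
\[ p_\Gamma(i)=p(i)+\alpha_i\phi_\Gamma+\beta_i\psi_\Gamma+O(R^{-5/2+\delta}). \]
We have $\alpha_0>0$ and $\beta_0=0$.\\
(iii) On the square, triangular and hexagonal lattices $\beta_1\ne0$. Hence there are $\gamma_i,\gamma_i'$ such that
\begin{equation}\label{e:JPR}
p_\Gamma(i)-p(i)=\gamma_i\big(p_\Gamma(0)-p(0)\big)+\gamma_i'\big(p_\Gamma(1)-p(1)\big)+O(R^{-5/2+\delta}).
\end{equation}
\end{theorem}

The error in \eqref{e:JPR} is $o(R^{-2})$, so part (iii) is the conjecture of \cite{JPR} for one-site probabilities. It covers open, closed and mixed boundaries of any roughness, distant dissipation, cylinders, tori and non-orientable surfaces. Being uniform, it passes to infinite-volume limits.

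Our second result identifies the corrections in planar regions.

\begin{assumption}\label{a:U}
$U\subset\C$ is a region whose complement in the Riemann sphere has finitely many components $S_1,\dots,S_m$, none of which is a single point.
\end{assumption}

We discretise as in \cite{EJ}. The vertex set is $U\cap\eps\cV$, and an edge that meets $\partial U$ is cut, each of its endpoints in $U$ being joined to the sink instead. The marked vertex $z_\eps$ is a translate of $o$ nearest to $z\in U$, and $p_{U,\eps}(i;z)$ is the probability of height $i$ there. For unbounded $U$ we take the limit along $U\cap D_n$. Let $g_U(z,w)=-\log|z-w|+k_U(z,w)$ be the Green function of $U$. With superscripts indicating the variable, put
\[ f_U(z)=-\big(\partial_x^{(1)}\partial_x^{(2)}+\partial_y^{(1)}\partial_y^{(2)}\big)k_U(z,z),\qquad
\varrho_U(z)=2\bar\partial^{(1)}k_U(z,z). \]

\begin{theorem}\label{thm:region}
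Let $\cG$ satisfy Assumption \ref{a:graph} and be symmetric, and let $U$ satisfy Assumption \ref{a:U}.\\
(i) There are constants $a_i,b_i$ and $c>0$ depending only on $\cG$, and a function $h_U$ depending only on $U$, such that
\[ p_{U,\eps}(i;z)=p(i)+\eps^2\Big[a_if_U(z)+b_i\Big(f_U(z)\log\frac1\eps+h_U(z)\Big)\Big]+O(\eps^{2+c}). \]
The function $h_U$ is given by \eqref{e:Phi} and \eqref{e:Phi-exp}.\\
(ii) If $\varphi:U\to V$ is conformal, then $f_U=|\varphi'|^2f_V$ and
\[ h_U=|\varphi'|^2\big(h_V-f_V\log|\varphi'|\big)+\frac12\Re\Big(\frac{\varphi''}{\varphi'}\,\overline{\varphi'}\,\varrho_V\Big)-\frac18\Big|\frac{\varphi''}{\varphi'}\Big|^2, \]
where the functions of $V$ are evaluated at $\varphi(z)$.\\
(iii) If $U$ is simply connected, with conformal radius $\rad=\rad(U,z)$, then
\[ f_U=\frac2{\rad^2},\qquad h_U=\frac2{\rad^2}\Big(\log\rad-\frac{|\nabla\rad|^2}{16}\Big). \]
(iv) We have $a_0>0$ and $b_0=0$. On the square, triangular and hexagonal lattices $b_1>0$, and on $\Z^2$ we have $a_0=b_1=(\pi-2)/\pi^3$.
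\end{theorem}

\begin{remark}\ \\
(a) The case $i=0$ of Theorem \ref{thm:region}, with the properties of $f_U$, is the main theorem of \cite{EJ}, which is stated for a wider class of regions and with error $O(\eps^3)$. Earlier cases are in \cite{BIP,AR}. The new content of Theorem \ref{thm:region} concerns $i\ge1$.\\
(b) For $i=0$, Theorem \ref{thm:main}(i),(ii) holds without planarity and with error $O(R^{-3})$; see \eqref{e:p0}. It therefore applies to all the lattices of \cite{EJ}.\\
(c) A transformation law of the type in Theorem \ref{thm:region}(ii) was predicted in \cite{PiR,JPR}. In the half-plane of $\Z^2$, part (iv) gives the term $\frac{\pi-2}{2\pi^3}m^{-2}\log m$ for height $1$, in agreement with those papers.\\
(d) The coefficients in \eqref{e:JPR} can be read off from the open half-plane. If one inserts the half-plane constants computed in \cite{JPR}, which we do not rederive, and writes $d_i=p_\Gamma(i)-p(i)$, then on $\Z^2$
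\[ \frac{48-12\pi+5\pi^2-\pi^3}{2(\pi-2)}\,d_0+(\pi-8)\,d_1+2(\pi-2)\,d_2=O(R^{-5/2+\delta}). \]
\end{remark}

The following questions remain open.\\
1. Can planarity of $\cG$ be removed for $i\ge1$?\\
2. Can the error in Theorem \ref{thm:main} be reduced to $R^{-3+\delta}$?\\
3. Can one obtain the correlations between two heights greater than $0$, predicted in \cite{JPR} and tested numerically in \cite{Liu}?

\medskip
\emph{Outline of the paper.}
Section \ref{sec:prelim} expresses heights through $\mu_\Gamma$ and recalls the zipper method of Kenyon and Wilson \cite{KW}, which was applied to sandpiles by Poncelet and Ruelle \cite{PR17,PR18}. That method needs a planar graph and marked vertices on a common face. Our main idea is to create both conditions by revealing edges, from the inside and from the outside. Either exploration continues only while four clusters cross an annulus, and in Section \ref{sec:four} we show that this event has exponent greater than $2$. The inner exploration is carried out in Section \ref{sec:disc} and the outer one in Section \ref{sec:general}. Section \ref{sec:regions} treats regions and conformal covariance, and Section \ref{sec:examples} computes constants. Some routine estimates are proved in the Appendix.

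\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ may depend on $\cG$, $\delta$ and the observable considered, and in Section \ref{sec:regions} on $U$ and $z$; exponents written as $c$ depend only on $\cG$. Radii are large compared with the edges and faces of $\cG$. They are chosen so that circles contain no vertex and are tangent to no edge. We write $\Delta$ for the positive Laplacian, $\nabla u(e)=u(e_+)-u(e_-)$, and $\langle\cdot,\cdot\rangle$ for the sum of products. The uniform spanning tree of $\Gamma$ is $T$, with law $\Pr_\Gamma$. For Wilson's algorithm, the transfer-current theorem and the Markov property of $T$ we refer to \cite[Chapter 4]{LP}.

\subsection{Heights and two-component forests}

By the matrix-tree theorem, $G_\Gamma(x,y)=\mu_\Gamma(x,y\in W)$. Let $n(W)$ be the number of edges from $o$ to $W$. The next lemma is a form of Priezzhev's formula \cite{Priezzhev}.

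\begin{lemma}\label{lem:heights}
For $0\le i<\deg(o)$ we have $p_\Gamma(i)=\mu_\Gamma(o\in W,\ n(W)\le i)$.
\end{lemma}

\begin{proof}
Run the burning algorithm of \cite{Dhar} without letting $o$ burn. A stable configuration is recurrent and leaves a given set $W\ni o$ unburnt exactly when three conditions hold. The heights on $W^c$, each reduced by the number of edges to $W$, are recurrent for the induced graph $\Gamma[W^c]$ with sink $s$. The heights on $W\setminus\{o\}$ are recurrent for $\Gamma[W]$ with sink $o$. Finally, $\eta(o)\ge n(W)$. So there are $t(\Gamma[W])\,t(\Gamma[W^c])\mathbf 1_{n(W)\le i}$ such configurations with $\eta(o)=i$.
\end{proof}

A \textbf{local observable} is a function $F$ of $W\cap N$, for some finite $N\subset\cV$, that vanishes when $W\cap N$ is $\emptyset$ or $N$. Both $p_\Gamma(i)$ and $\Lambda_\Gamma$ are of the form $\mu_\Gamma(F)$. Given $F$, choose $r_0$ so that $N$ lies in a connected subgraph of $B_{r_0/2}$, and put $r_n=2^nr_0$. Let $E_r$ be the set of edges with both endpoints in $B_r$. To \textbf{reveal} a set of edges is to contract those that are in $T$ and delete the others.

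\begin{lemma}\label{lem:markov}
For $\Gamma\in\fG_{r_0}$ we have $|\mu_\Gamma(F)|\le C$. If $\Gamma'$ is obtained by revealing a set of edges disjoint from $E_{r_0}$, then $\mu_\Gamma(F)=\E_\Gamma[\mu_{\Gamma'}(F)]$.
\end{lemma}

\begin{proof}
A forest with $F\ne0$ becomes a spanning tree on adding a suitable edge of $E_{r_0/2}$, and this map is boundedly many-to-one. This gives the bound. It also shows that the restriction of such a forest to the revealed set defines a connected minor $\Gamma'$. The forests with this restriction contribute $\mu_{\Gamma'}(F)\,t(\Gamma')/t(\Gamma)$, and $t(\Gamma')/t(\Gamma)$ is the probability that $T$ has this restriction.
\end{proof}

\subsection{Zippers}

Suppose that $\Gamma$ is drawn in the plane without crossings. We allow a non-sink vertex to be drawn as a tree, and the sink to be drawn as several disjoint closed connected subsets $S_1,\dots,S_m$ of the sphere. Let $H_a(x)$ be the probability that random walk from $x$ enters the sink at $S_a$.

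A \textbf{zipper} is an oriented curve $\zeta$ that avoids the non-sink vertices and crosses edges transversally. Put
\[ I_\zeta(u,v)=\sum_e\big[u(e_-)v(e_+)-v(e_-)u(e_+)\big], \]
where the sum is over the crossings, and $e$ is oriented from the right of $\zeta$ to its left.

\begin{lemma}\label{lem:zip}
Let $\zeta_1,\dots,\zeta_m$ be zippers from a point $w_0$ of a face to $S_1,\dots,S_m$, with a common initial segment. Let $x_1,x_2,x_3$ be distinct non-sink vertices, joined to $w_0$ by arcs in that face which meet each other and the zippers only at $w_0$. Suppose that the anticlockwise order at $w_0$ is: zippers, $x_1$, $x_2$, $x_3$. With $G_j=G_\Gamma(x_j,\cdot)$,
\begin{equation}\label{e:zip}
\mu_\Gamma(x_1,x_3\in W,\ x_2\notin W)=\sum_a\sum_{(j,k,l)}I_{\zeta_a}(G_j,G_k)\,H_a(x_l),
\end{equation}
where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. For $m=1$ the right side is $I_{\zeta_1}(G_2-G_1,G_3-G_1)$.
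\end{lemma}

The case $m=1$ belongs to the theory of \cite{KW}. We give a direct proof that allows several boundary components.

\begin{proof}
Fix $a$, and let $\crs(\gamma)$ be the signed number of crossings of $\zeta_a$ by $\gamma$. Let $\gamma_{jk}$ be the path from $x_j$ to $x_k$ in the forest. By Wilson's algorithm rooted at $\{x_k,s\}$, the mass $\mu_\Gamma(x_j,x_k\in W,\gamma_{jk}=\gamma)$ is the total weight of the walks from $x_j$ to $x_k$ that avoid $s$ and have loop erasure $\gamma$. Here each visit to $x$ has weight $1/\deg(x)$. Reversing the erased loops preserves the weight and negates their contribution to $\crs$. The walks with a marked step along $e$ have total weight $G_j(e_-)G_k(e_+)$. Hence
\[ \mu_\Gamma[\crs(\gamma_{jk});\,x_j,x_k\in W]=I_{\zeta_a}(G_j,G_k). \]

Given $\gamma_{jk}$, the branch from $x_l$ is generated by a walk stopped on $\gamma_{jk}\cup\{s\}$. If it stops on $\gamma_{jk}$, it does so at the meeting point $b$ of the paths between $x_1,x_2,x_3$. Optional stopping for $H_a$ gives
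\begin{align*}
I_{\zeta_a}(G_j,G_k)H_a(x_l)
&=\mu_\Gamma[\crs(\gamma_{jk});\,x_j,x_k\in W,\ x_l\text{ is joined to }S_a]\\
&\qquad+\mu_\Gamma[\crs(\gamma_{jk})H_a(b);\,x_1,x_2,x_3\in W].
\end{align*}
The last term cancels in the cyclic sum, because $\crs(\gamma_{12})+\crs(\gamma_{23})+\crs(\gamma_{31})=0$ in a tree.

In the first term, close $\gamma_{jk}$ along the arcs of $x_k$ and $x_j$, passing $w_0$ on the side away from the arc of $x_l$. The arc of $x_l$ and its branch join $w_0$ to $S_a$ without meeting this closed curve. So the closed curve crosses $\zeta_a$ a net zero times. It follows that $\crs(\gamma_{31})=1$ and $\crs(\gamma_{12})=\crs(\gamma_{23})=0$ on the respective events. Sum over $a$.
\end{proof}

\subsection{The potential kernel and harmonic functions}

We use three standard facts about $\cG$.
\begin{itemize}
\item[(H1)] Let $h$ be harmonic in a ball of radius $\rho$ centred at an endpoint of $e$. Then $\rho|\nabla h(e)|$ is at most $C$ times the oscillation of $h$ in the ball, and at most $C$ times the square root of its Dirichlet energy there.
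\item[(H2)] There is a symmetric kernel $A$ with $\Delta A(x,\cdot)=-\delta_x$ and $A(x,y)=\kappa\log|x-y|+O(|x-y|^{-1})$, where $\kappa>0$. It is invariant under the symmetries of $\cG$.
\item[(H3)] A walk started within distance $d$ of a connected set of diameter at least $\rho$ travels distance $\rho$ without touching that set with probability at most $C((1+d)/\rho)^c$.
\end{itemize}
Here (H2) is \cite[Theorem 1.2]{KU}, after subtracting a periodic function of $x$, and (H3) is the weak Beurling estimate, a consequence of the invariance principle. For (H1) see the Appendix.

Put $P_0=1$ and $P_1+iP_2=x$; these functions are harmonic. The Laplacian of $x^2$ is periodic with mean zero. So there is a harmonic function $P_3+iP_4$ that vanishes at $o$ and differs from $x^2$ by a periodic function. Let $d_0,\dots,d_4=0,1,1,2,2$ be the degrees. Fix finitely supported functions $\pi_0=\delta_o,\pi_1,\dots,\pi_4$ with $\langle\pi_j,P_k\rangle=\delta_{jk}$. In the symmetric case we average over rotations, so that the projection $h\mapsto\sum_j\langle\pi_j,h\rangle P_j$ commutes with them. The following Taylor formula is proved in the Appendix.

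\begin{lemma}\label{lem:taylor}
If $h$ is harmonic in $B_R$ and $|h|\le1$, then $|\langle\pi_j,h\rangle|\le CR^{-d_j}$ and
$|h(x)-\sum_j\langle\pi_j,h\rangle P_j(x)|\le C((1+|x|)/R)^3$ on $B_R$.
\end{lemma}

Let $\chi_\rho(x)=\chi(x/\rho)$, where $\chi$ is smooth, equals $1$ on $D_{2.1}$ and vanishes off $D_{2.9}$. By the barycentre condition and (H1),
\begin{equation}\label{e:cutoff}
|\Delta(\chi_\rho h)|\le C\rho^{-2}\quad\text{on }B_{3\rho}\setminus B_{2\rho},\qquad\text{if $h$ is harmonic and $|h|\le1$ on }B_{4\rho}\setminus B_{3\rho/2}.
\end{equation}

\begin{lemma}\label{lem:screen}
Consider a connected graph that contains the lattice annulus $B_{4\rho}\setminus B_\rho$. Suppose that its Laplacian takes $w$ to a function $\nu$ supported in $B_{3\rho}\setminus B_{2\rho}$, with $|\nu|\le\rho^{-2}$ and total mass zero. If the graph is finite, or if it coincides with $\cG$ outside $B_\rho$ and $w=O(1/|x|)$, then $\osc w\le C$.
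\end{lemma}

\begin{proof}
The energy of $w$ equals $\langle\nu,w\rangle$, so it is bounded, by the Poincar\'e inequality in the annulus. There $w+A\nu$ is harmonic and $|\nabla A\nu|\le C/\rho$. By (H1), $|\nabla w|\le C/\rho$ near $B_{3\rho}\setminus B_{2\rho}$, so $w$ has bounded oscillation on this set. Apply the maximum principle.
\end{proof}

\subsection{The finite volume Green function}

For $\Gamma\in\fG_R$ put $K=G_\Gamma+A$. It is symmetric and harmonic in each variable on $B_R$. Put $J_{jk}=\langle\pi_j,K\pi_k\rangle$ and
\[ J'=(J_{01},J_{02}),\qquad J''=(J_{11},J_{12},J_{22},J_{03},J_{04}). \]
Up to an additive constant, each of these seven numbers is the $\mu_\Gamma$-integral of the local observable $\langle\pi_j,\mathbf 1_W\rangle\langle\pi_k,\mathbf 1_W\rangle$.

\begin{lemma}\label{lem:K}
Uniformly over $\Gamma\in\fG_R$ we have $|J'|\le C/R$ and $|J''|\le C/R^2$. For $x,y\in B_\rho$ and $1\le\rho\le cR$,
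\[ K(x,y)=\sum_{d_j+d_k\le2}J_{jk}P_j(x)P_k(y)+O((\rho/R)^3). \]
\end{lemma}

\begin{proof}
Let $x,x'\in B_{R/8}$ and consider the function
\[ w=G_\Gamma(x,\cdot)-G_\Gamma(x',\cdot)+\chi_{R/8}\,\big(A(x,\cdot)-A(x',\cdot)\big) \]
on all of $\Gamma$, including the sink. By \eqref{e:cutoff}, Lemma \ref{lem:screen} applies, and $w(s)=0$. So $|w|\le C$. By symmetry, $K$ has bounded oscillation on $B_{R/8}\times B_{R/8}$. Apply Lemma \ref{lem:taylor} to $K-K(o,o)$ in each variable.
\end{proof}

\section{Four crossings of an annulus}\label{sec:four}

Consider the edges that have an endpoint in $B_R\setminus B_r$. A component of the restriction of a forest to these edges is a \textbf{crossing cluster} if it contains a vertex of $B_r$ and a vertex outside $B_R$. Let $\cA(r,R)$ be the event that there are at least four crossing clusters.

\begin{proposition}\label{prop:four}
For each $\delta>0$ and all $\Gamma\in\fG_{2R}$, we have $\Pr_\Gamma[\cA(r,R)]\le CR^\delta(r/R)^{5/2}$.
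\end{proposition}

The true exponent should be $15/4$; see \cite{Kenyon} for particular boundary conditions. What we need is an exponent above $2$ together with uniformity in $\Gamma$. The use of monotonicity and Wilson's algorithm for crossing bounds goes back to \cite{ABNW}, and the net in Step 2 below is borrowed from \cite{Schramm}.

\subsection{Random walks in disjoint corridors}

Let $\S=B_b\setminus B_a$ with $b\ge4a$. A \textbf{crossing} of $\S$ is a lattice path with one end in $B_a$, the other end outside $B_b$, and all its interior vertices in $\S$. Give it the weight $\prod1/\deg(x)$, taken over the interior vertices. For $\Omega\subset\S$, let $\ms(\Omega)$ be the total weight of the outward crossings with interior in $\Omega$. By reversal, the inward crossings have the same total weight.

\begin{lemma}\label{lem:corridor}
Let $Z$ be a union of lattice paths, each with an end outside $\S$. Let $\Omega$ and $\Omega'$ be disjoint unions of components of $\S\setminus Z$.\\
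(i) If $Z$ contains a crossing of $\S$, then $\ms(\Omega)\le C(a/b)^{1/2-\delta}$.\\
(ii) We have $\ms(\Omega)\,\ms(\Omega')\le C(a/b)^{2-\delta}$.
\end{lemma}

\begin{proof}
Let $h(x)$ be the probability that the walk from $x$ first leaves $\Omega$ at a vertex outside $B_b$. Then $h$ is subharmonic in $B_b$ and vanishes on $B_b\setminus\Omega$. Put $h^*(t)=\max_{B_t}h$. There are $O(a)$ possible first steps of a crossing. From each, the walk leaves $B_{2a}$ before returning to $B_a$ with probability $O(1/a)$. So $\ms(\Omega)\le Ch^*(3a)$.

We use the Carleman--Tsuji estimate \cite[Theorem III.67]{Tsuji} in the following form. Let $0\le u\le1$ be continuous and subharmonic in $D_L\setminus\{0\}$, with a zero on each circle $|z|=t$, $1\le t<L$. If $\theta(t)$ is the angular measure of the part of that circle where $u>0$, then
\[ \max_{|z|=1}u\le C_1\exp\Big(-\pi\int_2^{L/2}\frac{dt}{t\,\theta(t)}\Big), \]
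with an absolute constant $C_1$.

Fix $L$ and let $t\to\infty$, allowing $a,b,Z,\Omega$ to vary subject to $3a\le t\le b/L$. The functions $h(t\,\cdot)/h^*(Lt)$ are equicontinuous on compact subsets of $D_L\setminus\{0\}$, by (H3) near $Z\cup B_a$ and by (H1) elsewhere. Any subsequential limit is nonnegative, and is harmonic where it is positive. Hence it is subharmonic.

In case (i) the limit has a zero on every circle, and $\theta\le2\pi$. Thus $h^*(t)\le C_2L^{-1/2}h^*(Lt)$ for $t\ge t_0(L)$, with $C_2$ absolute.

In case (ii) the limits for $\Omega$ and $\Omega'$ have product zero. If neither vanishes on the whole unit circle, each is positive somewhere on every larger circle. Then $\theta+\theta'\le2\pi$, and so $\pi/\theta+\pi/\theta'\ge2$. Thus the product of the two maxima at radius $t$ is at most $C_2L^{-2}$ times their product at radius $Lt$, for $t\ge t_0(L)$.

Choose $L$ with $L^\delta\ge C_2$ and iterate.
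\end{proof}

\subsection{Proof of Proposition \ref{prop:four}}

It is enough to prove the bound with $R^{C\delta}$ in place of $R^\delta$, where $C$ is absolute. Put $L=R^\delta$, and let $n\le1/\delta$ be the largest integer with $rL^{n+2}\le R$. We may assume that $n>40$. For $1\le m\le n$ let $\S_m=B_{rL^{m+1}/2}\setminus B_{rL^m}$.

\emph{Step 1: wiring.}
Identify all vertices outside $B_R\setminus B_r$ to a single root. The uniform spanning tree $T^w$ of the resulting graph is stochastically dominated by $T$ \cite[Section 4]{BLPS}, so we couple them with $T^w\subset T$. The \emph{branch} of a vertex is its path to the root in $T^w$, viewed as a lattice path. It is inward or outward according to where it ends, and it stays in one cluster of $T$.

On $\cA(r,R)$, take a crossing in each of four crossing clusters. On the $i$th there are consecutive vertices $v_i,v_i'$ with an inward and an outward branch, respectively. These branches and the edge $v_iv_i'$ form a crossing $\gamma_i$ in the $i$th cluster. Choose subcurves $\gamma_i'$ that cross $\{2r\le|z|\le R/2\}$, and number them in cyclic order.

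\emph{Step 2: a net.}
Choose a set of $O(\log^5R)$ vertices of the annulus such that each vertex $x$ of the annulus is within $|x|/\log^2R$ of one of them. Run Wilson's algorithm from this net and then from a vertex $v$. By (H3), the walk from $v$ travels distance $|v|/2$ before being absorbed with probability at most $Ce^{-c\log^2R}$. By a union bound, we may assume that every branch reaches the root or the branch of a net point within that distance.

Then each of our eight branches is contained in the branch of a net point, apart from an initial piece in $\{|z-v_i|<3|v_i|/4\}$. If a branch reaches the root first, we omit its net point. The selected net branches are disjoint: those with different $i$ lie in different clusters, and those with the same $i$ end on different sides.

We take a union bound over the $O(\log^{40}R)$ choices of these net points. For a fixed choice, run Wilson's algorithm from them in the order $i=1,3,2,4$. Let $Z_1$ be the union of the branches with $i=1$, and let $Z$ be the union of those with $i=1,3$. On our event each branch is the loop erasure of its own walk. Inside the annulus, the walks with $i=3$ avoid $Z_1$, and those with $i=2,4$ avoid $Z$.

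\emph{Step 3: crossings by the walks.}
Discard the indices $m$ for which $\{rL^m/2\le|z|\le2rL^{m+1}\}$ meets one of the four discs in Step 2. There are at most eight. The remaining indices form at most five runs. Let $\S$ be the annulus spanned by one run.

In $\S$, the vertices of $\gamma_1$ belong to $Z_1$ and those of $\gamma_3$ to $Z$. By planarity, $\gamma_2'$ and $\gamma_4'$ cross $\S$ in different components $\Omega_2,\Omega_4$ of $\S\setminus Z$.

One walk with $i=2$ visits every vertex of the crossing in $\Omega_2$. After such a visit it stays in $\Omega_2$ until it leaves $\S$. Label each vertex by a side through which the walk then leaves, and label each end of the crossing by its own side. Some two consecutive vertices have different labels. So the walk itself crosses, within $\Omega_2$, all but at most two of the $\S_m$ in the run. The same argument applies to $i=4$, and to $i=3$ with $Z_1$ in place of $Z$.

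Hence for at least $n-38$ indices $m$ the following all hold:
\begin{itemize}
\item $Z_1$ contains a crossing of $\S_m$;
\item a walk with $i=3$ crosses $\S_m$ avoiding $Z_1$;
\item walks with $i=2$ and $i=4$ cross $\S_m$ in different components of $\S_m\setminus Z$.
\end{itemize}

\emph{Step 4: the estimate.}
The Green function of the wired annulus is $O(\log R)$. By the Markov property, a given walk crosses $k$ specified sets $\Omega_m\subset\S_m$, in distinct annuli, with probability at most $k!\prod_m(C\log R)\,\ms(\Omega_m)$.

Split the components of $\S_m\setminus Z$ at random into two classes. Since $\ms$ is additive over components, Lemma \ref{lem:corridor}(ii) shows that the sum of $\ms(\Omega)\ms(\Omega')$ over pairs of distinct components is at most $CL^{-2+\delta}$. Use this conditionally on $Z$, and then use Lemma \ref{lem:corridor}(i) conditionally on $Z_1$. There are boundedly many choices of the indices and of the walks responsible for each. We obtain
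\[ \Pr_\Gamma[\cA(r,R)]\le C(\log R)^{C}L^{-(5/2-2\delta)(n-38)}+CR^2e^{-c\log^2R}. \]
As $L^{-3}R/r\le L^n\le R$, the proposition follows. \qed

\section{Disc graphs}\label{sec:disc}

Take the edges of $\cG$ that meet $D_R$, and identify some of their endpoints outside $D_R$. Each point where such an edge crosses the circle $|z|=R$ is assigned to the class of the endpoint beyond it. If this partition of points on the circle is non-crossing, and the sink is one of the classes, we call the result a \textbf{disc graph} of radius $R$. It belongs to $\fG_R$. It has a plane drawing that agrees with $\cG$ in $D_R$, with each class drawn as a tree outside $D_R$. In this section we expand $\mu_\Gamma(F)$ for disc graphs.

\subsection{Expansions}

A quantity depending on $\Gamma\in\fG_R$ has an \textbf{expansion of size $m$ at scale $\rho$} if, for $\rho\le cR$, it equals
\[ c_0+c_1\cdot J'+c_2\cdot J''+O\big(m(\rho/R)^3\big),\qquad|c_k|\le Cm\rho^k, \]
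where the $c_k$ do not depend on $\Gamma$ or $R$. By Lemma \ref{lem:K}, sizes multiply under products, provided that one factor has $c_1=0$.

An expansion of a function $u(x)$ is \textbf{regular} if the coefficients and the error are harmonic in $x$, and $c_1$ is constant in $x$. Suppose that $u,v$ have regular expansions of sizes $m,m'$ within distance $d$ of an edge $e$. By (H1), their gradients have expansions with $c_1=0$ and an extra factor $1/(1+d)$. Therefore
\begin{equation}\label{e:wronski}
u(e_-)v(e_+)-v(e_-)u(e_+)\quad\text{has an expansion of size }mm'/(1+d).
\end{equation}

For $\sigma$ supported in $B_r$, let $\|\sigma\|$ be the supremum of $|\langle\sigma,h\rangle|$ over functions $h$ that are harmonic on $B_{8r}$ with $|h|\le1$. Let $k\in\{1,2\}$, and suppose that $\|\sigma\|\le C$ and $\langle\sigma,P_j\rangle=0$ whenever $d_j<k$. Lemma \ref{lem:taylor} gives $|\langle\sigma,h\rangle|\le C(r/\rho)^k\osc h$ for $h$ harmonic on $B_\rho$, $\rho\ge8r$. Apply this to $A(x,\cdot)$ and to each term in Lemma \ref{lem:K}. If $\sigma$ does not depend on $\Gamma$, we find that
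\begin{equation}\label{e:multipole}
G_\Gamma\sigma(x)\text{ has a regular expansion of size }(r/\rho)^k\text{ at scale }\rho=|x|\ge9r.
\end{equation}
The same statement holds for $K\sigma(x)$ on all of $B_\rho$.

Put $\tau_1=\delta_{y_2}-\delta_{y_1}$, $\tau_2=\delta_{y_3}-\delta_{y_1}$, $u_*=G_\Gamma\tau_1$ and $v_*=G_\Gamma\tau_2$. The moments $m_1=y_2-y_1$ and $m_2=y_3-y_1$ satisfy $m_1\wedge m_2>0$, where $a\wedge b=\Im(\bar ab)$.

Let $\Gamma$ be a disc graph. Follow $\zeta_*$ from a point near $o$ to radius $cR$. Continue along that circle, and then radially to a point of the circle $|z|=R$ that belongs to the sink, perturbing slightly to avoid vertices. We call the last two pieces the \textbf{far part} of this zipper $\zeta$. By Lemma \ref{lem:zip}, $\Lambda_\Gamma=I_\zeta(u_*,v_*)$.

By \eqref{e:wronski} and \eqref{e:multipole}, an edge $e$ crossing $\zeta_*$ at distance $\rho\le cR$ contributes
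\begin{equation}\label{e:ce}
c_0(e)+c_1(e)\cdot J'+c_2(e)\cdot J''+O(R^{-3}),\qquad|c_k(e)|\le C\rho^{k-3}.
\end{equation}
Let $\lambda_0=\sum_ec_0(e)$ and $\lambda_1=\sum_ec_1(e)$, summed over all of $\zeta_*$. For any $\Gamma\in\fG_R$ define
\[ \Psi_\Gamma=\Lambda_\Gamma-\lambda_0-\lambda_1\cdot J'. \]

By the maximum principle, $u_*$ and $v_*$ are $O(1/R)$ outside $B_{cR/2}$. By (H1), their gradients there are $O(1/(R(1+d)))$ at distance $d$ from $|z|=R$. So the far part contributes $O(R^{-2}\log R)$, and
\begin{equation}\label{e:Psi-bound}
\Psi_\Gamma=O(R^{-2}\log R)\quad\text{for disc graphs.}
\end{equation}
Let $\zeta^r$ be the part of $\zeta$ after it reaches radius $10r$. Subtracting the initial terms \eqref{e:ce} from $\Lambda_\Gamma$ shows that
\begin{equation}\label{e:tail}
I_{\zeta^r}(u_*,v_*)-\Psi_\Gamma\quad\text{has an expansion of size }r^{-2}\log r\text{ at scale }r.
\end{equation}

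\subsection{Conditioning on the inner edges}

Call $\xi\subset E_r$ \textbf{admissible} if it is a forest and $\cG$ stays connected when $E_r\setminus\xi$ is deleted. Its components include the isolated vertices of $B_r$. Let $\Gamma_\xi$ and $\cG_\xi$ be obtained by contracting $\xi$ and deleting $E_r\setminus\xi$. Write $\Pr_\Gamma(\xi)=\Pr_\Gamma[T\cap E_r=\xi]$.

In this subsection $\nabla$ is restricted to $E_r$, and $\nabla^*$ is its adjoint. Let $Q$ be the coordinate projection onto $E_r\setminus\xi$, and let $Y=-\nabla A\nabla^*$. The transfer-current theorem gives
\[ \Pr_\Gamma(\xi)=\pm\det(Y+\nabla K\nabla^*-Q). \]
As $R\to\infty$ this tends to $\Pr(\xi)=\pm\det(Y-Q)$. The limit is positive, since any spanning tree can be made to agree with $\xi$ by changing edges in $B_{2r}$ only. Put
\[ M=\nabla^*(Y-Q)^{-1}\nabla. \]
This matrix is symmetric and annihilates constants. The estimates below are uniform in $r$ and $\xi$.

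\begin{lemma}\label{lem:inner}
Let $\xi\subset E_r$ be admissible, $\Gamma\in\fG_R$ and $r\le cR$.\\
(i) $\Pr_\Gamma(\xi)/\Pr(\xi)$ has an expansion of size $1$ at scale $r$, with $c_1=0$.\\
(ii) Let $\tau=\delta_x-\delta_y$ with $x,y\in B_r$, let $u=G_{\Gamma_\xi}\tau$, and put $\sigma^0=\tau+MA\tau$. Then $\|\sigma^0\|\le C$. For $r\le\rho\le cR$, the function $u-G_\Gamma\sigma^0$ has an expansion of size $(r/\rho)^2$ at scale $\rho$ on $B_\rho$. On $B_{20r}$, the function $u$ has an expansion of size $\log r$ at scale $r$. Both expansions are regular outside $B_r$.
\end{lemma}

\begin{proof}
We regard functions on a minor as functions that are constant on the components of $\xi$. A function $u$ has Laplacian $\tau$ in the minor exactly when, for some $\vartheta$ on $E_r$,
\begin{equation}\label{e:minor}
\Delta u=\tau-\nabla^*\vartheta,\qquad\nabla u+Q\vartheta=0.
\end{equation}
Indeed, the second equation makes $u$ constant on components. It also cancels the deleted edges from the first equation, leaving only a flow on $\xi$.

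Let $h$ be harmonic on $B_{8r}$ with $|h|\le1$. Then $h+AMh$ satisfies \eqref{e:minor} on $B_{8r}$ with $\tau=0$ and $\vartheta=(Y-Q)^{-1}\nabla h$. So $\chi_{2r}h+AMh$ is a function on $\cG_\xi$ to which Lemma \ref{lem:screen} applies, by \eqref{e:cutoff}. It follows that $|AMh|\le C$ everywhere. For a second such function $h'$ we have $\langle Mh,h'\rangle=-\langle AMh,\Delta(\chi_{2r}h')\rangle=O(1)$. Also $\langle\sigma^0,h\rangle=\langle\tau,h+AMh\rangle$. Since $M$ annihilates constants, we have shown that
\begin{equation}\label{e:M}
\sup|AMh|+\|Mh\|\le C\osc_{B_{8r}}h,\qquad\|\sigma^0\|\le C.
\end{equation}

(i) The ratio is $\det(I+MK)$. Here we may replace $K$ by
\[ K(x,y)-K(x,o)-K(o,y)+K(o,o)=\sum_{j,k=1}^2J_{jk}P_j(x)P_k(y)+O((r/R)^3), \]
where the estimate holds on $B_{32r}$.

Let $K_1,\dots,K_n$ be kernels that are harmonic in each variable on $B_{32r}$. For $x\in B_r$ we can write $K_n(x,y)=-\sum_vA(x,v)\nu_v(y)$, where $\nu_v(y)=\Delta(\chi_{8r}K_n(\cdot,y))(v)$. The sum is over $v\in B_{24r}\setminus B_{16r}$. Each $\nu_v$ is harmonic and $O(r^{-2}\sup|K_n|)$, and $A(\cdot,v)$ has bounded oscillation on $B_{8r}$. Hence \eqref{e:M} gives
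\[ |\tr(MK_1\cdots MK_n)|\le\prod_{l=1}^nC\sup|K_l|. \]
The series for $\log\det$ now shows that the ratio equals $1+\sum_{j,k=1}^2J_{jk}\langle P_k,MP_j\rangle+O((r/R)^3)$. The coefficients are $O(r^2)$ by \eqref{e:M}.

(ii) By \eqref{e:minor}, $u=G_\Gamma\sigma$ with $\sigma=\tau-\nabla^*\vartheta$. Substituting $G_\Gamma=K-A$ and solving for $\vartheta$ gives $\sigma=\sigma^0-MK\sigma$. As $\sigma$ has total mass zero, Lemma \ref{lem:K} gives $\osc_{B_{8r}}K\sigma\le C(r/R)^2\|\sigma\|$. Therefore $\|\sigma\|\le C$ and $\|\sigma-\sigma^0\|\le C(r/R)^2$. It follows that $K\sigma=K\sigma^0+O((r/R)^3)$ on $B_{cR}$. Since $u=-A\sigma^0+K\sigma+AMK\sigma$, we get
\[ u=G_\Gamma\sigma^0+\sum_{j,k=1}^2J_{jk}\langle\sigma^0,P_k\rangle AMP_j+O((r/R)^3)\quad\text{on }B_{cR}. \]
The coefficients in the sum are $O(r^2)$ and harmonic outside $B_r$. This proves the first expansion.

For the second, it remains to show that $|A\sigma^0|\le C\log r$. By \eqref{e:minor}, $-A\sigma^0$ is the potential of the unit current from $x$ to $y$ in $\cG_\xi$, normalised to vanish at infinity. So it is bounded by the effective resistance between $x$ and $y$. By admissibility, each component of $\xi$ is adjacent to a vertex $v\notin B_r$. By the barycentre condition and periodicity, the linear function $\Re(\bar vx)/|v|$ can be increased by any fixed amount along a path from $v$ of bounded length on which it never decreases. From there a unit flow spreads out to radius $2r$, avoiding $B_r$, with energy $O(\log r)$. Two such flows can be joined around $B_{3r}\setminus B_{3r/2}$ with bounded energy.
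\end{proof}

\subsection{Three marked components}

\begin{proposition}\label{prop:three}
Let $\xi\subset E_r$ be admissible. Suppose that $N$ meets at most two components of $\xi$, or that it meets three components which lie on a common face of $\cG-(E_r\setminus\xi)$ incident with $N$. Then for disc graphs of radius $R\ge Cr$,
\[ \mu_{\Gamma_\xi}(F)=c_0+c_1\cdot J'+c_2\cdot J''+\beta\Psi_\Gamma+O\big((r/R)^3\log^3R\big). \]
The coefficients do not depend on $\Gamma$ or $R$, and they satisfy $|c_k|\le Cr^k\log^3r$ and $|\beta|\le Cr^2$.
\end{proposition}

\begin{proof}
Let $x_j\in N$ represent the components, and let $w_j=\mathbf 1_{x_j\in W}$. As a function of the $w_j$, the observable $F$ vanishes when they are all equal. So it is a linear combination, with bounded coefficients, of the functions $w_j(w_k-w_l)$ and, if there are three components, of $w_1w_3(1-w_2)$. This holds for any numbering. The integral of $w_j(w_k-w_l)$ is $G_{\Gamma_\xi}(\delta_{x_k}-\delta_{x_l})(x_j)$, which is covered by Lemma \ref{lem:inner}(ii). It remains to treat $w_1w_3(1-w_2)$.

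The common face lies in $D_{r+C}$. It contains points outside $D_r$, because $\xi$ has no cycles. Start a zipper at such a point, just before a radial half-line leaves the face for the last time. Follow the half-line to radius $10r$, follow that circle to $\zeta_*$, and continue along $\zeta^r$. This zipper meets no contracted edge. Number the $x_j$ as in Lemma \ref{lem:zip}. The required mass is then $I(u,v)$ along this zipper, where
\[ u=G_{\Gamma_\xi}(\delta_{x_2}-\delta_{x_1}),\qquad v=G_{\Gamma_\xi}(\delta_{x_3}-\delta_{x_1}). \]
By Lemma \ref{lem:inner}(ii) and \eqref{e:wronski}, the part before $\zeta^r$ has an expansion of size $\log^3r$ at scale $r$.

Let $\sigma_u^0,\sigma_v^0$ be the functions $\sigma^0$ associated with $u,v$. Choose real $s_1,s_2$ so that $\sigma_u^0-s_1\tau_1-s_2\tau_2$ annihilates $P_1$ and $P_2$, and choose $s_1',s_2'$ likewise for $v$. These four numbers are $O(r)$, and $\|\tau_j\|=O(1/r)$. So \eqref{e:multipole} with $k=2$ and Lemma \ref{lem:inner}(ii) show that
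\[ u-s_1u_*-s_2v_*\qquad\text{and}\qquad v-s_1'u_*-s_2'v_* \]
have regular expansions of size $(r/\rho)^2$ at scale $\rho=|x|$. The subtracted functions have expansions of size $r/\rho$. Put
\begin{equation}\label{e:beta}
\beta=s_1s_2'-s_2s_1'=\frac{\langle\sigma_u^0,P_1+iP_2\rangle\wedge\langle\sigma_v^0,P_1+iP_2\rangle}{m_1\wedge m_2}.
\end{equation}

Consider $I_{\zeta^r}(u,v)-\beta I_{\zeta^r}(u_*,v_*)$. By bilinearity and \eqref{e:wronski}, an edge at distance $\rho\le cR$ contributes an expansion of size $r^3\rho^{-4}$ at scale $\rho$. Its $k$th coefficient is $O(r^3\rho^{k-4})$. For $k\le2$ these coefficients are summable along the whole half-line beyond $10r$, with sum $O(r^k)$. Including the terms beyond $cR$ changes the result by $O((r/R)^3)$. The errors add up to $O((r/R)^3\log R)$. The far part is also $O((r/R)^3\log R)$, by the maximum principle and (H1), as in the proof of \eqref{e:Psi-bound}. Now use \eqref{e:tail}.
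\end{proof}

\subsection{Summation over scales}

\begin{proposition}\label{prop:disc}
For every local observable $F$ there are $c_0,c_1,c_2,\beta$ such that, for all disc graphs of radius $R$,
\begin{equation}\label{e:expansion}
\mu_\Gamma(F)=c_0+c_1\cdot J'+c_2\cdot J''+\beta\Psi_\Gamma+O(R^{-5/2+\delta}).
\end{equation}
\end{proposition}

\begin{proof}
Let $r\ge4r_0$. Call a forest $\xi\subset E_r$ \emph{simple} if it is not admissible, or if it satisfies the hypothesis of Proposition \ref{prop:three}.

We claim that a forest that is not simple lies in $\cA(r_0,r/2)$. It is admissible, so each of its components that meets $N$ contains a crossing cluster. Suppose that there are at most three crossing clusters. Then $N$ meets exactly three components, and no component contains two crossing clusters. A cycle of $\cG-(E_r\setminus\xi)$ that meets $D_{r_0/2}$ must use an edge outside $E_r$. So it contains a path of $\xi$ that runs in from radius $r-C$ to $D_{r_0/2}$ and out again. This would give two crossing clusters in one component, so there is no such cycle. Points of different faces are separated by a cycle. Hence all points of $D_{r_0/2}$ off the graph lie in one face, which is incident with all of $N$. Thus $\xi$ is simple, and the claim follows.

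For $n\ge2$, let $\Xi_n$ be the set of simple forests in $E_{r_n}$ whose restrictions to $E_{r_2},\dots,E_{r_{n-1}}$ are not simple. Split $\mu_\Gamma(F)$ according to the first $n$ for which the restriction of the two-component forest is simple. Consider the forests with $F\ne0$ for which there is no such $n$ with $r_n\le cR$. Adding an edge as in Lemma \ref{lem:markov} maps them into $\cA(r_0,c'R)$, for some $c'>0$. By Proposition \ref{prop:four} they contribute $O(R^{-5/2+\delta})$.

An admissible $\xi\in\Xi_n$ contributes $\Pr_\Gamma(\xi)\mu_{\Gamma_\xi}(F)$; in this case put $\xi'=\xi$. A non-admissible $\xi$ contributes only if the deletion cuts off exactly one finite set, this set is a component of $\xi$, and it contains some but not all of $N$. That set is then $W$. Fix an edge $e\in E_{r_0/2}$ leaving it, and put $\xi'=\xi\cup\{e\}$. Then $\xi'$ is admissible, and the contribution is $F(W)\Pr_\Gamma(\xi')$.

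The map $\xi\mapsto\xi'$ is boundedly many-to-one and preserves crossing clusters. By the claim and Proposition \ref{prop:four},
\[ \sum_{\xi\in\Xi_n}\Pr(\xi')\le Cr_n^{-5/2+\delta}, \]
where the sum is over the contributing $\xi$. By Lemma \ref{lem:inner}(i), Proposition \ref{prop:three} and \eqref{e:Psi-bound}, the total contribution of $\Xi_n$ is
\[ c_0^{(n)}+c_1^{(n)}\cdot J'+c_2^{(n)}\cdot J''+\beta^{(n)}\Psi_\Gamma+O\big(r_n^{1/2+\delta}R^{-3}\log^3R\big), \]
with $|c_k^{(n)}|\le Cr_n^{k-5/2+2\delta}$ and $|\beta^{(n)}|\le Cr_n^{-1/2+\delta}$. For small $\delta$ the coefficients are summable over all $n$; let $c_k$ and $\beta$ be the sums. The errors with $r_n\le cR$, and the added terms with $r_n>cR$, are both $O(R^{-5/2+3\delta})$ in total.
\end{proof}

\section{Arbitrary graphs}\label{sec:general}

\begin{theorem}\label{thm:local}
An expansion \eqref{e:expansion} that holds for disc graphs holds, with the same coefficients, for all $\Gamma\in\fG_R$. Also $\Psi_\Gamma=O(R^{-2+\delta})$ for all $\Gamma\in\fG_R$.
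\end{theorem}

\begin{proof}
Let $\mathsf D(\Gamma)$ be the left side of \eqref{e:expansion} minus the four main terms. Up to a constant, it is the integral of a local observable. Choose $r_0$ for this observable. For $r_n\le R/16$, let $\Gamma_n$ be obtained by revealing all edges of $\Gamma$ other than the lattice edges that meet $D_{r_n}$. By Lemma \ref{lem:markov}, $\mathsf D(\Gamma_n)$ is a bounded martingale as $n$ decreases to $0$, with mean $\mathsf D(\Gamma)$.

Suppose that $\Gamma_n$ is not a disc graph of radius $r_n$. Then there are four points $z_1,\dots,z_4$ in cyclic order on $|z|=r_n$, with $z_1,z_3$ in one class and $z_2,z_4$ in another. So there are disjoint paths from $z_1$ to $z_3$ and from $z_2$ to $z_4$. Each consists of revealed edges of $T$ and the outer ends of two edges that meet the disc.

Neither path can stay in $D_{2R/3}$. If one did, it would form a Jordan curve with its chord. This curve would separate the ends of the other path, which could not cross it. So each path runs out to radius $2R/3$ and back. As $T$ has no cycles, each path meets two distinct crossing clusters of $B_{R/2}\setminus B_{2r_n}$. The two paths lie in different components of the revealed forest. Hence $\cA(2r_n,R/2)$ occurs.

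Stop the martingale at the first disc graph, or at $n=0$ if there is none. By Proposition \ref{prop:four}, it stops at $n$ with probability at most $CR^\delta(r_n/R)^{5/2}$. The stopped value is then $O(r_n^{-5/2+\delta})$. Therefore
\[ |\mathsf D(\Gamma)|\le C\sum_nR^\delta(r_n/R)^{5/2}r_n^{-5/2+\delta}\le CR^{-5/2+2\delta}. \]
The same argument, with \eqref{e:Psi-bound}, bounds $\Psi_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i),(ii).]
Apply Proposition \ref{prop:disc} and Theorem \ref{thm:local} to the observable in Lemma \ref{lem:heights}. This gives (i), and $p(i)=c_0$ because $J'$, $J''$ and $\Psi_\Gamma$ tend to zero.

If $\cG$ is symmetric, compose the identification of $B_R$ in $\Gamma$ with each of the $q$ rotations. This does not change $p_\Gamma(i)$, so we may average \eqref{e:expansion} over the rotations. The vector $J'$ rotates through the angle of rotation. The vector $(J_{03},J_{04})$ and the traceless part of $(J_{jk})_{j,k=1}^2$ rotate through twice that angle. As $q\ge3$, all three average to zero. This gives (ii), with $\phi_\Gamma=-(J_{11}+J_{22})$ and with $\psi_\Gamma$ the average of $\Psi_\Gamma$.

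For $i=0$, the transfer-current theorem gives the formula of Majumdar and Dhar \cite{MD}, namely $p_\Gamma(0)=\det(I-Y-\nabla K\nabla^*)$, where the matrices are indexed by all but one of the edges at $o$. By the barycentre condition, $\cG-o$ has no finite component, so it is connected. Thus $p(0)>0$, and $I-Y$ is positive definite on these edges. Lemma \ref{lem:K}, which does not use planarity, yields
\begin{equation}\label{e:p0}
p_\Gamma(0)=p(0)\Big(1-\sum_{j,k=1}^2J_{jk}\langle\nabla P_j,(I-Y)^{-1}\nabla P_k\rangle\Big)+O(R^{-3}).
\end{equation}
So $\beta_0=0$ and $\alpha_0=\frac12p(0)\sum_{j=1}^2\langle\nabla P_j,(I-Y)^{-1}\nabla P_j\rangle>0$.
\end{proof}

\section{Regions and conformal covariance}\label{sec:regions}

\subsection{The function $h_U$ and its transformation formula}

Fix $z=x+iy\in U$. Put $g_0=g_U(z,\cdot)$, $g_1=\partial_xg_U(z,\cdot)$ and $g_2=\partial_yg_U(z,\cdot)$. For two of these functions consider the $1$-form $(g\,\partial_ng'-g'\partial_ng)\,ds$, where $n$ is the left normal. It is closed on $U\setminus\{z\}$ and conformally invariant. If we map $U$ onto a region bounded by analytic curves, the form vanishes along the boundary. So it has a primitive that is constant on each boundary component.

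Let $\cI_a(g,g')$ be the integral of this form from $w$ to $S_a$, and let $\omega_a(z)$ be the harmonic measure of $S_a$. Define
\begin{equation}\label{e:Phi}
\Phi_U(z,w)=\sum_a\big[\omega_a\,\cI_a(g_1,g_2)+\partial_x\omega_a\,\cI_a(g_2,g_0)+\partial_y\omega_a\,\cI_a(g_0,g_1)\big].
\end{equation}
Since $\sum_a\omega_a=1$, its differential in $w$ is $-(g_1\partial_ng_2-g_2\partial_ng_1)\,ds$.

With $s_U=2\bar\partial^{(1)}\bar\partial^{(2)}k_U(z,z)$, Taylor's formula gives
\[ (g_1+ig_2)(z+w)=1/\bar w+\varrho_U-\tfrac12f_Uw+s_U\bar w+O(|w|^2). \]
For $w=te^{i\theta}$ it follows that
\begin{align}
-\partial_t\Phi_U(z,z+w)&=t^{-3}+t^{-2}\Re(\varrho_Ue^{-i\theta})-t^{-1}f_U+O(1),\label{e:radial}\\
\partial_\theta\Phi_U(z,z+w)&=t^{-1}\Im(\varrho_Ue^{-i\theta})+2\Im(s_Ue^{-2i\theta})+O(t).\notag
\end{align}
We define $h_U(z)$ by the constant of integration in
\begin{equation}\label{e:Phi-exp}
\Phi_U(z,z+w)=\frac1{2|w|^2}+\Re\frac{\varrho_U}w+f_U\log|w|-h_U+\Re\frac{s_U\bar w}w+O(|w|).
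\end{equation}
It is a smooth function of $z$.

\begin{proof}[Proof of Theorem \ref{thm:region}(ii),(iii).]
Each term of \eqref{e:Phi} is the integral of a determinant whose three rows are obtained by applying $1$, $\partial_x$, $\partial_y$ to conformal invariants. Therefore
\[ \Phi_U(z,w)=|\varphi'(z)|^2\,\Phi_V(\varphi(z),\varphi(w)). \]
Write $\varphi(z+w)-\varphi(z)=\varphi'w(1+\lambda w+\cdots)$, where $\lambda=\varphi''/2\varphi'$. Insert \eqref{e:Phi-exp} on the right and average over $|w|=t$. The result is
\[ \frac1{2t^2}+\frac{|\lambda|^2}2-\Re(\lambda\overline{\varphi'}\varrho_V)+|\varphi'|^2\big(f_V\log t+f_V\log|\varphi'|-h_V\big)+O(t). \]
The average on the left is $1/(2t^2)+f_U\log t-h_U+O(t)$. This proves (ii).

For the unit disc and $z=0$ we have $g_1+ig_2=1/\bar w-w$. So
\[ \Phi(0,w)=\int_{|w|}^1(t^{-1}-t)^2\,\frac{dt}t=\frac1{2|w|^2}+2\log|w|-\frac{|w|^2}2, \]
and $f=2$, $h=\varrho=0$. If $\varphi$ maps $U$ onto the disc with $\varphi(z)=0$, then $|\varphi'|=1/\rad$ and $|\varphi''/\varphi'|=|\nabla\log\rad|$ at $z$. Now (iii) follows from (ii).
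\end{proof}

\subsection{Convergence}

Translate $U$ so that $z_\eps=0$, and use lattice units. Continuum quantities are evaluated at $z_\eps$; by smoothness we may replace $z_\eps$ by $z$ at the end. The graph $\Gamma$ belongs to $\fG_R$ with $R\asymp1/\eps$.

For unbounded $U$, each walk is almost surely killed, by (H3). So at fixed $\eps$ the Green function, the $H_a$ and the branches from any finite set converge along $U\cap D_n$. The height probabilities depend only on the branches from $o$ and its neighbours, so they converge too. Thus \eqref{e:zip} and \eqref{e:expansion} remain valid in the limit.

We need two approximation results, proved in the Appendix.

\begin{lemma}\label{lem:approx}
Let $u,v$ be discrete harmonic in a disc of radius $\rho$. Let $\tilde u,\tilde v$ be harmonic there and bounded by $1$, with $|u-\tilde u|,|v-\tilde v|\le\delta$, where $1/\rho\le\delta\le1$. In the concentric disc of radius $\rho/2$ the following hold, with constants independent of $\delta$.\\
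(i) $\nabla u(e)$ equals the derivative of $\tilde u$ along $e$, up to $O(\delta^{1/3}/\rho)$. If the centre is $o$, then $\langle\pi_j,u\rangle$ equals the corresponding Taylor coefficient of $\tilde u$, up to $O(\delta^{1/3}\rho^{-d_j})$.\\
(ii) For a straight zipper $\zeta$,
\[ I_\zeta(u,v)=\frac1{2\pi\kappa}\int_\zeta(\tilde u\,\partial_n\tilde v-\tilde v\,\partial_n\tilde u)\,ds+O(\delta^{1/3}). \]
\end{lemma}

\begin{lemma}\label{lem:conv}
Uniformly for $\eps x$ in a compact subset of $U$ and $\eps y$ in a bounded subset of $U$,
\[ K(x,y)=\kappa\big(k_U(\eps x,\eps y)+\log(1/\eps)\big)+O(\eps^c),\qquad H_a(x)=\omega_a(\eps x)+O(\eps^c). \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:region}(i).]
By these lemmas, $J_{jk}/(\kappa\eps^{d_j+d_k})$ equals the corresponding Taylor coefficient of $k_U$, up to $O(\eps^c)$. In particular
\begin{equation}\label{e:J-limit}
J_{01}+iJ_{02}=\kappa\eps\varrho_U+O(\eps^{1+c}),\qquad\phi_\Gamma=\kappa\eps^2f_U+O(\eps^{2+c}).
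\end{equation}

We compute $\Lambda_\Gamma$ from \eqref{e:zip}. Let $e^{i\theta}$ be the direction of $\zeta_*$. Each $\zeta_a$ follows $\zeta_*$ to a fixed macroscopic distance, and then follows a polygonal path to $S_a$. We take its last segment along a radius of a disc contained in $U$. Such a segment exists: join a point that is closer to $S_a$ than to the other components to a nearest point of $S_a$. Split the zippers at macroscopic distance $t=\eps^\gamma$ from the origin, where $\gamma>0$ is small, and put $\varkappa=\kappa(m_1\wedge m_2)/2\pi$.

\emph{The outer part.} The $a$th term of \eqref{e:zip} can be written as
\[ H_a(y_1)I(u_*,v_*)+\langle\tau_1,H_a\rangle I(v_*,G_1)+\langle\tau_2,H_a\rangle I(G_1,u_*). \]
At macroscopic distance at least $t$ from the origin and from $\partial U$, the functions $G_1$, $u_*/\eps$ and $v_*/\eps$ approximate $\kappa g_0$, $\kappa m_1\cdot(g_1,g_2)$ and $\kappa m_2\cdot(g_1,g_2)$. The error is $O(\eps^ct^{-C})$. Similarly $\langle\tau_j,H_a\rangle/\eps=m_j\cdot\nabla\omega_a+O(\eps^c)$.

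At macroscopic distance $d\ge\eps$ from $\partial U$, the three functions are $O(d^c)$, by (H3) and by (H1) in the first variable of $G_\Gamma$. On the last segment their gradients are therefore $O(\eps d^{c-1})$. So the final length $t$ of each zipper contributes $O(\eps^2t^c)$, and the same holds in the continuum. By Lemma \ref{lem:approx}(ii), the outer part equals
\[ \varkappa\eps^2\,\Phi_U(0,te^{i\theta})+O\big(\eps^2(t^c+\eps^ct^{-C})\big). \]

\emph{The inner part.} Here the zippers coincide and $\sum_aH_a=1$. So this part is the sum of \eqref{e:ce} over the edges up to distance $\rho=t/\eps$. The errors in \eqref{e:ce} add up to $O(\eps^2t)$.

The coefficients $c_k(e)$ are obtained by pairing $-A\tau_1$ and $-A\tau_2$ with each other, with constants, and with $P_1,P_2$, as in \eqref{e:wronski}. By (H2) and Lemma \ref{lem:approx}(i),
\[ -A\tau_j(x)=\kappa\,\Re(m_j/x)+O(|x|^{-4/3}). \]
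Apply Lemma \ref{lem:approx}(ii) on dyadic pieces of $\zeta_*$. The continuum integrands are those computed in \eqref{e:radial}, and the relative errors decay as a power of the distance. We get
\begin{align*}
\sum_{\text{beyond }\rho}c_0(e)&=\frac\varkappa{2\rho^2}+O(\rho^{-2-c}),\\
\sum_{\text{beyond }\rho}c_1(e)\cdot J'&=\frac\varkappa{\kappa\rho}\Re\big((J_{01}+iJ_{02})e^{-i\theta}\big)+O(\eps\rho^{-1-c}),\\
\sum_{\text{up to }\rho}c_2(e)\cdot J''&=\frac\varkappa\kappa(J_{11}+J_{22})\log\rho+\lambda_2\cdot J''+O(\eps^2\rho^{-c}).
\end{align*}
Here $\lambda_2$ depends only on $\cG$. The terms involving $J_{03}$ and $J_{04}$ are $O(\rho^{-2})$ per edge, so they contribute only to $\lambda_2$ and the error.

Add the two parts, and use \eqref{e:Phi-exp} and \eqref{e:J-limit}. The terms in $t^{-2}$, $t^{-1}$ and $\log t$ cancel. For small $\gamma$ we obtain
\[ \Psi_\Gamma=\lambda_2\cdot J''+\varkappa\eps^2\Re(s_Ue^{-2i\theta})-\varkappa\eps^2\Big(f_U\log\frac1\eps+h_U\Big)+O(\eps^{2+c}). \]
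Up to the error, the second term is also a fixed linear function of $J''$. Average over the rotations about $z_\eps$, which preserve $f_U$ and $h_U$. The linear terms become a fixed multiple of $\phi_\Gamma$. Theorem \ref{thm:main}(ii) and \eqref{e:J-limit} now give the result, with
\begin{equation}\label{e:ab}
b_i=-\varkappa\beta_i,\qquad a_0=\kappa\alpha_0.\qedhere
\end{equation}
\end{proof}

\section{The square, triangular and hexagonal lattices}\label{sec:examples}

We prove Theorem \ref{thm:main}(iii) and Theorem \ref{thm:region}(iv). By \eqref{e:ab}, it remains only to compute $\alpha_0$ and $\beta_1$ on these lattices.

Let the edges have unit length, and let $x_1,\dots,x_d$ be the neighbours of $o$ in anticlockwise order, with indices modulo $d$. On the $d$ edges leaving $o$, the matrix $Y$ is symmetric and circulant. So $\nabla P_1$ and $\nabla P_2$ are eigenvectors with a common eigenvalue $\upsilon\le1$. The constant vector has eigenvalue $1$. A second eigenvalue $1$ would force $p(0)=0$, so $\upsilon<1$. From \eqref{e:p0} we get
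\[ a_0=\frac{\kappa\,p(0)\,d}{2(1-\upsilon)}. \]

Let $\Gamma$ be a disc graph and let $\Gamma'=\Gamma-o$. By Lemma \ref{lem:heights}, $t(\Gamma')/t(\Gamma)=p_\Gamma(0)$, and
\[ p_\Gamma(1)-p_\Gamma(0)=p_\Gamma(0)\,\mu_{\Gamma'}(\text{exactly one }x_k\text{ is in }W). \]
The $x_k$ lie on one face of $\Gamma'$, so those in $W$ form a cyclic interval. With $w_k=\mathbf 1_{x_k\in W}$, the indicator that this interval is $\{x_k\}$ equals
\[ w_k(1-w_{k-1})(1-w_{k+1})=(w_k-w_{k-1})(w_k-w_{k+1})-w_{k-1}w_{k+1}(1-w_k). \]

The proofs of Lemma \ref{lem:inner} and Proposition \ref{prop:three} apply with $E_r$ replaced by the edges at $o$, and with $\xi$ one of these edges. For this fixed modification, the resistance and the initial part of the zipper are bounded. The minor is $\Gamma'$. The first term on the right is quadratic and contributes nothing to the coefficient of $\Psi_\Gamma$. The second contributes minus the quantity \eqref{e:beta} for the triple $x_{k-1},x_k,x_{k+1}$. A cyclic renumbering of the triple changes the cubic term only by quadratic ones.

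To evaluate \eqref{e:beta}, let $X=P_1+iP_2$ and recall that $\langle\sigma^0,X\rangle=\langle\tau,X+AMX\rangle$. Off $o$, the function $X+AMX$ is the unique harmonic function on $\cG-o$ whose difference from $X$ vanishes at infinity. Put $\vartheta=-\nabla X/(1-\upsilon)$ on the edges at $o$. The function $X+A\nabla^*\vartheta$ has gradient $\nabla X-Y\vartheta=-\vartheta$ on those edges, so it has the same two properties. Hence
\[ \langle\sigma^0,X\rangle=\frac{x_k-x_l}{1-\upsilon}\qquad\text{for }\tau=\delta_{x_k}-\delta_{x_l}. \]
Summing over $k$, and using Theorem \ref{thm:local} and \eqref{e:ab}, we obtain
\[ b_1=-\varkappa\beta_1=\frac{\kappa\,p(0)\,d}{2\pi(1-\upsilon)^2}\,(x_2-x_1)\wedge(x_3-x_1)>0. \]
Since $\alpha_0\ne0$, $\beta_0=0$ and $\beta_1\neq0$, we can solve for $\phi_\Gamma$ and $\psi_\Gamma$ in Theorem \ref{thm:main}(ii). This proves \eqref{e:JPR}.

On $\Z^2$ we have $\kappa=1/(2\pi)$, $p(0)=2(\pi-2)/\pi^3$ and $\upsilon=A(2,0)-A(0,0)=1-2/\pi$. The wedge product equals $2$. So $a_0=b_1=p(0)/2=(\pi-2)/\pi^3$. \qed

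\appendix
\section{Appendix}

\subsection{Regularity of harmonic functions}

Differences along periods commute with $\Delta$. So the mean value inequality \cite{Delmotte}, applied to such a difference of $h$, gives the energy bound in (H1) for it. Caccioppoli's inequality then gives the oscillation bound. To pass to an edge $e$, run the walk from $e_+$ until it hits a translate of $e_-$; this takes a time with exponential tails.

\begin{proof}[Proof of Lemma \ref{lem:taylor}.]
Let $\mathcal Q$ be the finite-dimensional space of functions that are polynomials of degree at most $2$ on each translation orbit. We first check that its harmonic elements are spanned by $P_0,\dots,P_4$. The second period differences of a harmonic $u\in\mathcal Q$ are periodic and harmonic, hence constant. After subtracting multiples of $P_3$ and $P_4$, there is a constant $\lambda$ such that the first period differences of $u-\lambda|x|^2$ are periodic. They are also harmonic, hence constant. So $u$ is the sum of $\lambda|x|^2$, a linear function and a periodic function. Summing $\Delta u=0$ over a period gives $\lambda=0$, and then the periodic function is constant.

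By (H1), the third period differences of $h$ are $O(R^{-3})$ on $B_{R/2}$. Newton interpolation gives $u\in\mathcal Q$ with $|h-u|\le C((1+|x|)/R)^3$ there. Then $\Delta u=O(R^{-3})$ on any fixed ball. By finite dimensionality we may take $u$ to be harmonic, with the same bound. Its coefficients are $\langle\pi_j,h\rangle+O(R^{-3})$. They are $O(R^{-d_j})$, because $|u|\le C$ on $B_{R/2}$. For $|x|\ge R/2$ the claimed bound is then trivial.
\end{proof}

\subsection{Convergence proofs}

\begin{proof}[Proof of Lemma \ref{lem:approx}.]
(i) Subtract from $u$ the combination of the $P_j$ given by the Taylor coefficients of $\tilde u$ at a nearby translate of $o$. On a ball of radius $\delta^{1/3}\rho$, the difference is harmonic and $O(\delta)$. Apply (H1) and Lemma \ref{lem:taylor} in that ball.

(ii) The gradient of a linear function $l$ is a periodic divergence-free flow. Its stream function, defined on the faces, is therefore linear plus periodic. By isotropy, its flux through a segment is $\varsigma\int\partial_nl\,ds+O(|\nabla l|)$, for a constant $\varsigma$. Part (i) and summation by parts along $\zeta$ give (ii), with $\varsigma$ in place of $1/(2\pi\kappa)$. The flux of $A(o,\cdot)$ out of a large square is $1$. By (H2), this identifies $\varsigma=1/(2\pi\kappa)$.
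\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}.]
By optional stopping, $K(x,y)$ is the expectation of $A(x,\cdot)$ at the far end of the first cut edge used by the walk from $y$. Likewise, $k_U(\eps x,\eps y)$ is the expectation of $\log|\eps x-\cdot\,|$ at the exit point of Brownian motion from $\eps y$. By (H3) and its Brownian analogue, the distance travelled before exit has polynomial tails. This justifies both identities for unbounded $U$. It also lets us discard, at a cost $O(\eps^c)$, the event that either process travels farther than a small power of $1/\eps$.

Observed at its visits to one translation orbit, the walk has independent, centred, isotropic increments with exponential tails. By strong approximation \cite{Einmahl}, we can couple the rescaled walk with a time-changed Brownian motion so that they stay within $\eps^{1/4}$ of each other up to that distance, except with probability $O(\eps^c)$.

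When one process meets $\partial U$, the other is within $\eps^{1/4}$ of a nondegenerate continuum $S_a$. By (H3) or its Brownian analogue, the exit points are within $\eps^{1/8}$ of each other, except with probability $O(\eps^c)$. Both statements follow, using (H2) for the first, and the positive distance between the components $S_a$ for the second.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR} D.~Adame-Carrillo and W.~M.~Ruszel. The fermionic DGFF and its scaling limit logCFT. Preprint, 2025.

\bibitem{ABNW} M.~Aizenman, A.~Burchard, C.~M.~Newman and D.~B.~Wilson. Scaling limits for minimal and random spanning trees in two dimensions. \emph{Random Structures Algorithms} 15 (1999), 319--367.

\bibitem{BTW} P.~Bak, C.~Tang and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} 59 (1987), 381--384.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.

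\bibitem{BIP} J.~G.~Brankov, E.~V.~Ivashkevich and V.~B.~Priezzhev. Boundary effects in a two-dimensional Abelian sandpile. \emph{J. Phys. I France} 3 (1993), 1729--1740.

\bibitem{DF} O.~Delgado-Friedrichs. Equilibrium placement of periodic graphs and convexity of plane tilings. \emph{Discrete Comput. Geom.} 33 (2005), 67--81.

\bibitem{Delmotte} T.~Delmotte. In\'egalit\'e de Harnack elliptique sur les graphes. \emph{Colloq. Math.} 72 (1997), 19--37.

\bibitem{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem{Durre} M.~D\"urre. Conformal covariance of the Abelian sandpile height one field. \emph{Stochastic Process. Appl.} 119 (2009), 2725--2743.

\bibitem{Einmahl} U.~Einmahl. Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. \emph{J. Multivariate Anal.} 28 (1989), 20--68.

\bibitem{EJ} M.~W.~Elvidge and A.~A.~J\'arai. Scaling and partial universality of the height zero probability in the 2D Abelian sandpile. arXiv:2607.26169, 2026.

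\bibitem{JPR} M.~Jeng, G.~Piroux and P.~Ruelle. Height variables in the Abelian sandpile model: scaling fields and correlations. \emph{J. Stat. Mech.} (2006), P10015.

\bibitem{KasselWu} A.~Kassel and W.~Wu. Transfer current and pattern fields in spanning trees. \emph{Probab. Theory Related Fields} 163 (2015), 89--121.

\bibitem{KU} T.~Kazami and K.~Uchiyama. Random walks on periodic graphs. \emph{Trans. Amer. Math. Soc.} 360 (2008), 6065--6087.

\bibitem{Kenyon} R.~Kenyon. Long-range properties of spanning trees. \emph{J. Math. Phys.} 41 (2000), 1338--1363.

\bibitem{KW} R.~W.~Kenyon and D.~B.~Wilson. Spanning trees of graphs on surfaces and the intensity of loop-erased random walk on planar graphs. \emph{J. Amer. Math. Soc.} 28 (2015), 985--1030.

\bibitem{Liu} Q.~Liu, J.-N.~Herre, P.~Baruah, S.~Dreizler, C.~Karrasch, W.~Ruszel and D.~Schuricht. Universal correlations in the Abelian sandpile model. arXiv:2609.10352, 2026.

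\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MD} S.~N.~Majumdar and D.~Dhar. Height correlations in the Abelian sandpile model. \emph{J. Phys. A} 24 (1991), L357--L362.

\bibitem{PiR} G.~Piroux and P.~Ruelle. Logarithmic scaling for height variables in the Abelian sandpile model. \emph{Phys. Lett. B} 607 (2005), 188--196.

\bibitem{PPR} V.~S.~Poghosyan, V.~B.~Priezzhev and P.~Ruelle. Return probability for the loop-erased random walk and mean height in the Abelian sandpile model: a proof. \emph{J. Stat. Mech.} (2011), P10004.

\bibitem{PR17} A.~Poncelet and P.~Ruelle. Multipoint correlators in the Abelian sandpile model. \emph{J. Stat. Mech.} (2017), 123102.

\bibitem{PR18} A.~Poncelet and P.~Ruelle. Sandpile probabilities on triangular and hexagonal lattices. \emph{J. Phys. A} 51 (2018), 015002.

\bibitem{Priezzhev} V.~B.~Priezzhev. Structure of two-dimensional sandpile. I. Height probabilities. \emph{J. Stat. Phys.} 74 (1994), 955--979.

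\bibitem{Ruelle} P.~Ruelle. Sandpile models in the large. arXiv:2102.12508, 2021.

\bibitem{Schramm} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem{Tsuji} M.~Tsuji. \emph{Potential Theory in Modern Function Theory}. Maruzen, 1959.

\end{thebibliography}

\end{document}
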